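# The Price of Neutrality Beyond the River Method

Claude

*Autonomous unpublished manuscript*

## Abstract

Ranked Pairs, River and the Single Transferable Vote (STV) need a tiebreaker, and a fixed tiebreaker treats the alternatives unequally. Parallel-Universe Tiebreaking (PUT) repairs this by taking the union over all tiebreakers. It was recently shown to take polynomial time for River, whereas it is NP-hard for the other two rules. But PUT is only one remedy. Some other efficient, anonymous and neutral rule might always return Ranked Pairs winners, or STV winners.

We characterize when such a rule exists. If voters may truncate their ballots, Ranked Pairs has one if and only if *every* polynomial-time voting rule has one. A rule that only has to agree with Ranked Pairs when tiebreaking is irrelevant exists if and only if there is a logic for polynomial-time promise problems. Even this weaker rule would refute Gurevich's conjecture that no logic captures polynomial time. The same holds for STV, and for River as soon as it allows two incoming edges instead of one.

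We also separate the rules unconditionally. River with PUT is definable in fixed-point logic, while no neutral version of Ranked Pairs is, even with counting.

## 1 Introduction and Related Work

The result of an election should depend neither on the names of the voters (*anonymity*) nor on the names of the alternatives (*neutrality*). It should also be quick to compute. For rules that work in rounds, these demands conflict. Such a rule must decide which of several tied options to handle first, and the obvious way to decide is by name.

Döring, Malanowski and Neubert (2025) showed that the conflict disappears for River (Döring, Brill and Heitzig 2025), a close relative of Ranked Pairs (Tideman 1987). We ask whether this advantage belongs to River itself or only to one way of treating ties.

### 1.1 Neutral Tiebreaking and Unordered Computation

Four ways of restoring neutrality are relevant here.

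- **Parallel universes.** Return every alternative that wins under some tiebreaker. This is NP-hard for STV (Conitzer, Rognlie and Xia 2009) and Ranked Pairs (Brill and Fischer 2012), and polynomial for River (Döring, Malanowski and Neubert 2025).
- **Voters as tiebreakers.** Break ties by one ballot (Zavist and Tideman 1989) and take the union over all ballots (see Berker et al. 2025). This is efficient, but it needs complete rankings, and the outcome is not determined by the margins.
- **Lotteries.** Draw the tiebreaker at random (see Freeman, Brill and Conitzer 2015). This gives up determinism.
- **Canonical labeling.** Derive the names from the election itself. Xia (2024) relates equitable tiebreaking to this problem, for which a quasipolynomial algorithm is known (Babai 2019).

The two NP-hardness results concern the full set of PUT winners. They do not exclude an efficient neutral rule that returns only some of them. We know of no earlier lower bound that covers all such rules.

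Finite model theory studies a similar conflict. An algorithm receives a graph with its vertices in some order, but a graph property must not depend on that order. Chandra and Harel (1982) asked for a language that expresses exactly the polynomial-time properties of unordered structures. Gurevich (1988) formalized the question and conjectured that no such *logic capturing* P exists. This is the central open problem of descriptive complexity (Grohe 2008). Individual candidates have been ruled out, including fixed-point logic with counting (Cai, Fürer and Immerman 1992) and, in a recent preprint, choiceless polynomial time (OpenAI 2026).

### 1.2 Our Contribution

We show that Ranked Pairs and STV are hardest cases for neutrality. Let $\mathsf{RP}_b$ be Ranked Pairs with at most $b$ locked edges into each alternative. Then $\mathsf{RP}_1$ is River and $\mathsf{RP}_\infty$ is Ranked Pairs. Let $F$ be STV or any $\mathsf{RP}_b$ with $b\ge2$.

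1. $F$ can be made anonymous and neutral in polynomial time if and only if every polynomial-time voting rule can (Theorem 5.1).
2. Some anonymous and neutral polynomial-time rule agrees with $F$ whenever tiebreaking is irrelevant if and only if a logic captures promise-P. Under Gurevich's conjecture there is no such rule (Theorem 5.2).
3. River with PUT is definable in fixed-point logic. For $b\ge2$, no neutral version of $\mathsf{RP}_b$ is definable in fixed-point logic with counting (Theorem 6.1).

The first two results hold even if each voter lists at most two alternatives. For $\mathsf{RP}_b$ they also hold with complete rankings, provided the outcome must depend only on the margins. Under Gurevich's conjecture, River is thus the only rule in this family that can be made neutral in polynomial time.

The lower bounds come from one construction. It turns an unordered structure into an election without breaking any symmetry. The tiebreaker then orders the structure, and the remaining rounds run an arbitrary algorithm on the ordered copy.

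Simulating circuits greedily goes back to Cook (1985), and P-completeness is known for STV (Csar et al. 2017) and Ranked Pairs (Csar, Lackner and Pichler 2018). Obtaining a logic from a complete problem follows Dawar (1995). What is new is a simulation that respects isomorphisms and in which *every* tiebreaker produces a valid computation.

Section 2 fixes the definitions. Section 3 gives the construction, and Section 4 proves it correct. Sections 5 and 6 derive the three results, and Section 7 states what remains open.

## 2 Preliminaries

Write $[n]=\{1,\dots,n\}$. A *ballot* is a nonempty list of distinct alternatives from a finite set $A$. It prefers earlier entries to later ones and listed alternatives to unlisted ones. It is *complete* if it lists all of $A$, and *short* if it has at most two entries. A *profile* $\mathcal P$ consists of $A$ and a list of ballots.

The *margin* $m(x,y)$ counts the ballots preferring $x$ to $y$, minus those preferring $y$ to $x$. The *edges* of the margin graph are the pairs $(x,y)$ with $x\ne y$ and $m(x,y)\ge0$.

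**The rules.** For $b\in\{1,2,\dots,\infty\}$, the rule $\mathsf{RP}_b$ considers the edges by nonincreasing margin. It *locks* $(x,y)$ unless $y$ already has $b$ locked incoming edges or $(x,y)$ would close a cycle of locked edges. A *source* is an alternative with no locked incoming edge. Exactly one source remains, since an edge between two sources would have been locked. This source wins.

STV repeatedly eliminates an alternative of lowest score until one is left. The *score* of $x$ is the number of ballots whose first remaining entry is $x$.

For either rule $F$, a *tiebreaker* resolves all choices among equal margins or scores. We write $F\text{-PUT}(\mathcal P)$ for the set of alternatives that win under some tiebreaker.

More generally, a *polynomial-time rule* $F$ is a polynomial-time algorithm that elects one alternative, given a profile and orders of its voters and alternatives. Here $F\text{-PUT}(\mathcal P)$ is the set of outputs over all such orders. The *lexicographic forms* of $\mathsf{RP}_b$ and STV, which break ties by the order of the alternatives, are examples.

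**Variants and extensions.** Let $f$ map profiles to nonempty sets of alternatives. Suppose that $f$ ignores the order of the ballots and commutes with renaming alternatives. We call $f$

- a *neutral variant* of $F$ if $f(\mathcal P)\subseteq F\text{-PUT}(\mathcal P)$ for all $\mathcal P$;
- a *neutral extension* of $F$ if $f(\mathcal P)=F\text{-PUT}(\mathcal P)$ whenever the latter is a singleton.

Both notions include anonymity, and every neutral variant is a neutral extension. The function $f$ is *margin-based* if it depends only on the margins.

**Structures and selectors.** A *structure* $\mathfrak A$ is a nonempty finite set $U$ with relations from a fixed finite signature. An algorithm receives it encoded along a linear order $<$ of $U$.

A profile is a structure on its voters and alternatives, with relations for "$x$ is an alternative", "$i$ lists $x$" and "$i$ prefers $x$ to $y$". Its *margin structure* has universe $A$ and the relation $m(x,y)\ge m(x',y')$. Since $m(x,x)=0$, this relation determines the edges and how their margins compare.

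A *selector* $S$ is a polynomial-time algorithm that outputs an element $S(\mathfrak A,<)\in U$. Let
$$S\text{-PUT}(\mathfrak A)=\{S(\mathfrak A,<) : {<}\text{ is a linear order of }U\}.$$
An *invariant refinement* of $S$ assigns to each $\mathfrak A$ a nonempty subset of $S\text{-PUT}(\mathfrak A)$ and commutes with isomorphisms.

**Logics.** A *test* is a polynomial-time algorithm that accepts or rejects $(\mathfrak A,<)$. It *settles* $\mathfrak A$ if its answer is the same for all orders. Selectors and tests that we describe only on intended inputs are made total by a clock and a default answer.

Following Gurevich (1988), a *polynomial-time logic* has, for each signature, a decidable set of sentences. Each sentence defines an isomorphism-closed class of structures. A computable map turns a sentence into an algorithm deciding that class, together with a polynomial time bound.

The logic *captures* P if every test that settles all structures agrees with some sentence. We say that it *captures promise-*P if every test agrees with some sentence on the structures that the test settles. The second property implies the first. *Gurevich's conjecture* states that no logic captures P.

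## 3 Computing with Ties

Fix a selector $S$ and a structure $\mathfrak A$ with universe $U$ of size $n$. We build an election whose PUT winners correspond to $S\text{-PUT}(\mathfrak A)$. We cannot simply write $\mathfrak A$ onto the inputs of a circuit, because that would require an order of $U$. Instead, we let the tiebreaker supply the order.

### 3.1 Gates, Wires and Pools

A *network* has a set of *owners* and *levels* $1,\dots,K$. A *gate* $g$ is a pair consisting of an owner and a level $\ell(g)$. Some gates are *plain*, and the others are partitioned into *pools*. A *wire* joins two distinct gates of the same owner, at least one of them plain. In particular, the gates wired to a given gate have distinct levels.

Two distinct gates *conflict* if they are wired or share a pool. A *run* lists all gates by nondecreasing level. A gate *fires* in the run if no earlier gate that conflicts with it has fired. We identify a gate with the truth value "it fires".

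The *inputs* of a gate are the gates of lower level wired to it. A plain gate computes the NOR of its inputs. Each owner can therefore evaluate any Boolean circuit on its earlier gates.

Pools let different owners interact. Let $Y$ be a set of owners, each with a gate $c_y$. Give every $y\in Y$ a plain gate $\neg c_y$ and a gate $p_y$ whose only input is $\neg c_y$. Put all $p_y$ on one level and into one pool. Then $p_y$ fires exactly if $c_y$ holds and no earlier member of the pool has fired. Table 1 lists three uses of this pool.

| Gadget | Additional pool member | Effect |
|---|---|---|
| Pick | none | Among the $p_y$ with $c_y$ true, exactly the first one in the run fires. |
| Collect | $q$, on a higher level than the $p_y$, with no inputs | $\neg q=\bigvee_{y\in Y}c_y$. |
| Guard | $q$, on a lower level than the $p_y$, with one plain input $e$ | If exactly one $c_y$ is true, then $p_y=c_y\wedge e$ for all $y$. |

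*Table 1: The three gadgets. The gate $q$ belongs to an owner outside $Y$.*

### 3.2 The Network of a Selector

Let $r$ be the larger of $2$ and the maximum arity of the signature, and let $X=U^r$. The owners are the elements of $U$, the tuples in $X$, and one *public* owner $*$.

Each operation below uses fresh levels above all previous ones, so it does not affect earlier gates. When several owners perform an operation in parallel, they use the same levels. The allocation of levels depends only on $n$ and $S$.

1. **Enumerate.** For $i=1,\dots,n$, apply Pick to $U$ with $c_u=\neg\bigvee_{i'<i}e_{u,i'}$, and call the new pooled gates $e_{u,i}$. In the same way, create gates $t_{x,j}$ for $x\in X$ and $j\in[n^r]$. In a run, let $u_i$ and $x_j$ be the owners picked in steps $i$ and $j$.

2. **Publish.** For all $i\in[n]$, $j\in[n^r]$, $h\in[r]$ and all relations $R$, do the following.
   - Collect to $*$ the gates $t_{x,j}$ of those tuples $x$ that begin with a tuple of $R$.
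   - In parallel for all $u\in U$, Collect to $u$ the gates $t_{x,j}$ with $x(h)=u$. This gives $u$ the bit $[x_j(h)=u]$.
   - Collect to $*$ the bits $e_{u,i}\wedge[x_j(h)=u]$ over $u\in U$. This gives $*$ the bit $[x_j(h)=u_i]$.

3. **Evaluate.** The public bits determine the encoding of $\mathfrak A$ along $u_1<\dots<u_n$. Using a polynomial-size circuit that depends only on $n$ and $S$, the public owner computes plain gates $o_1,\dots,o_n$. The gate $o_i$ says that $S$ outputs the $i$-th element.

4. **Report.** For each $i$, apply Guard to $U$ with $c_u=e_{u,i}$ and $e=o_i$, obtaining gates $z_{u,i}$. On the last level $K$, give each $u$ the plain gate $\mathrm{out}_u=\neg\bigvee_i z_{u,i}$.

### 3.3 Building the Elections in Polynomial Time

We now define a profile $\mathcal P_F(\mathfrak A,S)$ with distinguished alternatives $w_u$ for $u\in U$.

**The election for $\mathsf{RP}_b$ with $2\le b<\infty$.** Each gate $g$ has a *chain* of alternatives $g^1,\dots,g^K$ and a *head* $H(g)$. A plain gate has its own head, and the members of a pool share one. There are also $b-1$ *padding* alternatives. Put $w_u=H(\mathrm{out}_u)$. There are three kinds of positive margins.

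- *Heavy edges* have margin $K+2$. They are the chain edges $(g^k,g^{k+1})$, the edges $(H(g),h^{\ell(g)})$ and $(H(h),g^{\ell(h)})$ for each wire $\{g,h\}$, and the edges from each padding alternative to the head of each pool.
- The *gate edge* of $g$ is $(g^K,H(g))$. It has margin $K+2-\ell(g)$.
- *Closing edges* have margin $1$. They go from each $w_u$ to each alternative outside $\{w_v:v\in U\}$, unless the two are already joined by one of the edges above.

All other pairs have margin $0$. Wired gates have different heads, so no pair receives two opposite positive margins.

To obtain a profile, take $m(x,y)$ ballots $(x,y)$ for each positive margin. Then add the fewest one-entry ballots that make all alternatives appear equally often. For any $x,y$, the ballots listing exactly one of them cancel, so the margins are as prescribed.

**The election for $\mathsf{RP}_\infty$.** Use the same construction without padding, treating every gate as plain and every conflicting pair as wired.

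**The election for STV.** The alternatives are the gates and one further alternative $z$. Put $w_u=\mathrm{out}_u$. Let $\Gamma$ be the number of gates, $D=(K+1)\Gamma$ and $B=nD$. The profile contains

- $K+1$ ballots $(g,h)$ for each ordered pair of conflicting gates;
- $D$ ballots $(z,w_u)$ for each $u\in U$;
- one-entry ballots that raise the initial score of each gate $g$ to $B+\ell(g)$, and that of $z$ to $B+K+1$.

The last step is possible because $(K+1)(\Gamma-1)<B$.

**Theorem 3.1.** *Let $F$ be STV or $\mathsf{RP}_b$ with $b\ge2$. The profile $\mathcal P_F(\mathfrak A,S)$ has short ballots and can be computed in time polynomial in $n$. The algorithm and its time bound can be computed from $S$ and its time bound. Every isomorphism $\pi:\mathfrak A\to\mathfrak B$ induces a renaming of alternatives that sends $w_u$ to $w_{\pi(u)}$ and turns $\mathcal P_F(\mathfrak A,S)$ into $\mathcal P_F(\mathfrak B,S)$, up to the order of the ballots.*

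*Proof.* There are polynomially many owners and gadgets. The circuit in Stage 3 comes from the standard effective simulation of a clocked algorithm by circuits. All ballot multiplicities are polynomial in $n$, $K$ and $\Gamma$.

Let $\pi$ act on tuples entrywise, and let it fix $*$ and all levels. Every set of owners used in the construction is defined by equalities and the relations of $\mathfrak A$. Hence $\pi$ maps gates, wires and pools to gates, wires and pools. The elections are defined from these data without further choices. ∎

## 4 The Elections Return Exactly the Selected Elements

**Theorem 4.1.** *Let $F$ be STV or $\mathsf{RP}_b$ with $2\le b\le\infty$. For every selector $S$ and structure $\mathfrak A$,*
$$F\text{-PUT}\big(\mathcal P_F(\mathfrak A,S)\big)=\{w_u : u\in S\text{-PUT}(\mathfrak A)\}.$$

### 4.1 Forward Direction: From a Tiebreaker to an Order

We first show that both elections carry out runs of the network.

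**Lemma 4.2.** *Under any tiebreaker, $\mathsf{RP}_b$ locks all heavy edges. It considers the gate edges in the order of a run and locks exactly those of the gates that fire. Every run arises from some tiebreaker.*

*Proof.* Heavy edges lead from padding to heads, from heads into chains, and forward along chains. So they contain no cycle. For finite $b$, a chain alternative $g^k$ has at most two incoming heavy edges, because at most one gate of level $k$ is wired to $g$. A head has at most $b-1$. Thus all heavy edges are locked.

The admissible orders of the gate edges are exactly the runs. We proceed by induction along the run and consider the edge of a gate $g$.

For finite $b$, the head of a pool has room for exactly one gate edge. The head of a plain gate has no incoming edge before its gate edge. So the degree bound rejects the edge of $g$ exactly when a member of its pool has fired. Suppose this is not the case. It remains to show that the edge closes a cycle exactly when a gate wired to $g$ has fired.

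If such a gate $h$ has fired, the locked edges contain the path
$$H(g)\to h^{\ell(g)}\to\dots\to h^K\to H(h)\to g^{\ell(h)}\to\dots\to g^K,$$
so the edge of $g$ is rejected.

Conversely, suppose that it closes a cycle. List the gates whose gate edges lie on the cycle, in cyclic order. Each is $g$ or has fired. The cycle leaves each head along a wire edge and then follows a chain to its end. So the successor of a plain gate is wired to that gate. The successor of a pooled gate is wired to a member of the pool, and is therefore plain.

The list thus contains a plain gate, and hence two gates that are wired to each other. They cannot both have fired. One of them is $g$, and the other has fired. ∎

**Lemma 4.3.** *The sets of gates that STV can eliminate before $z$ are exactly the sets of firing gates of runs.*

*Proof.* While $z$ remains, call a remaining gate *open* if no conflicting gate has been eliminated. An open gate $g$ has score $B+\ell(g)\le B+K$. Every other remaining gate has score at least $B+K+2$, and $z$ has score $B+K+1$. So STV repeatedly eliminates an open gate of lowest level, and the tiebreaker may choose any such gate. When none is open, STV eliminates $z$.

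In such an execution, no two gates eliminated before $z$ conflict. Every surviving gate $h$ conflicts with an eliminated gate of level at most $\ell(h)$. Otherwise $h$ would still be open when STV first eliminates $z$ or a gate of higher level. Listing the eliminated gates first within each level therefore gives a run in which exactly they fire.

Conversely, eliminate the firing gates of a run in their order. Each is open at its turn, and all earlier gates are eliminated or not open. So it is an open gate of lowest level. At the end no gate is open. ∎

*Proof of the inclusion $\subseteq$ in Theorem 4.1.* Fix a tiebreaker and take the run given by Lemma 4.2 or 4.3. By Table 1, Stage 1 picks every element and every tuple exactly once. Let $<$ be the order $u_1<\dots<u_n$, and let $s=S(\mathfrak A,<)$.

Stages 2 and 3 make $o_i$ true exactly when $u_i=s$. In Stage 4 we have $z_{u,i}=e_{u,i}\wedge o_i$. So $\mathrm{out}_u$ fires exactly when $u\ne s$. We show that $w_s$ wins.

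**Case 1: $F=\mathsf{RP}_b$.** The only edge of positive margin into $w_s$ is its gate edge, which is rejected. So $w_s$ is a source after all positive margins have been considered. We claim that it is then the only source.

Every other $w_u$ has its gate edge locked. Let $y$ be any alternative not of the form $w_u$. If $(w_s,y)$ is a closing edge, it cannot close a cycle, so it is locked or $y$ already has $b$ incoming edges. If it is not a closing edge, then $(w_s,y)$ is heavy or $y=\mathrm{out}_s^K$. In both cases $y$ has an incoming heavy edge.

The only source of an acyclic graph reaches every vertex. All later edges into $w_s$ therefore close cycles, and $w_s$ wins.

**Case 2: $F$ is STV.** Once $z$ is eliminated, $w_s$ is the only remaining alternative of the form $w_u$, and its score exceeds $B+D$. The score of any other remaining gate can never exceed
$$B+K+(K+1)(\Gamma-1)=B+D-1.$$
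So $w_s$ is never eliminated. ∎

### 4.2 Backward Direction: From an Order to a Tiebreaker

*Proof of the inclusion $\supseteq$ in Theorem 4.1.* Let $s=S(\mathfrak A,<)$, where $v_1<\dots<v_n$. Choose a run in which each gate $e_{v_i,i}$ comes first on its level. By induction on $i$, Stage 1 picks $u_i=v_i$. By Lemma 4.2 or 4.3, some tiebreaker realizes the firing gates of this run. The argument above shows that $w_s$ wins under it. ∎

## 5 The Price of Neutrality

Throughout this section, $F$ is STV or $\mathsf{RP}_b$ for a fixed $b$ with $2\le b\le\infty$.

### 5.1 Two Characterizations

**Theorem 5.1.** *The following are equivalent.*

- *(a) $F$ has a polynomial-time neutral variant on profiles of short ballots.*
- *(b) Every polynomial-time rule has a polynomial-time neutral variant on all profiles.*
- *(c) Every selector has a polynomial-time invariant refinement.*

*Proof.* **(a) ⇒ (c).** Let $f$ be the variant, and map $\mathfrak A$ to
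$$\{u : w_u\in f(\mathcal P_F(\mathfrak A,S))\}.$$
By Theorem 4.1 this is a nonempty subset of $S\text{-PUT}(\mathfrak A)$. By Theorem 3.1 it is computable in polynomial time. It commutes with isomorphisms by the same theorem, since $f$ is anonymous and neutral.

**(c) ⇒ (b).** A polynomial-time rule is a selector on the structures that encode profiles. An invariant refinement of it is a neutral variant.

**(b) ⇒ (a).** Apply (b) to the lexicographic form of $F$. ∎

**Theorem 5.2.** *The following are equivalent.*

- *(a) $F$ has a polynomial-time neutral extension on profiles of short ballots.*
- *(b) Every polynomial-time rule has a polynomial-time neutral extension on all profiles.*
- *(c) Some logic captures promise-P.*

*In particular, under Gurevich's conjecture, $F$ has neither a neutral extension nor a neutral variant that is computable in polynomial time.*

*Proof.* **(a) ⇒ (c).** Let $f$ be the extension. As sentences, take all programs $T$ equipped with an explicit polynomial clock. This set is decidable, and it represents every test.

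Obtain $\mathfrak A^+$ from $\mathfrak A$ by adding two elements $\mathbf 0$ and $\mathbf 1$, each marked by a new unary relation. Let the selector $S_T$ run $T$ on $\mathfrak A$ with the induced order. It outputs $\mathbf 1$ if $T$ accepts and $\mathbf 0$ otherwise. Define
$$\mathfrak A\models T\quad\Longleftrightarrow\quad w_{\mathbf 1}\in f\big(\mathcal P_F(\mathfrak A^+,S_T)\big).$$

By Theorem 3.1 and the anonymity and neutrality of $f$, this class is closed under isomorphism, *whether or not $T$ depends on the order*. The same theorem, together with the fixed time bound of $f$, lets us compute from $T$ a decision algorithm and a polynomial time bound. So we have defined a polynomial-time logic.

Suppose $T$ settles $\mathfrak A$. By Theorem 4.1 the only PUT winner is $w_{\mathbf 1}$ if $T$ accepts and $w_{\mathbf 0}$ if it rejects. The extension must return that winner. So the sentence agrees with the test on $\mathfrak A$.

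**(c) ⇒ (b).** Given a rule $G$, consider the test that receives a profile with one marked alternative and accepts if $G$ elects it. Let $\varphi$ be a sentence for this test. Let $f(\mathcal P)$ be the set of all $x$ with $(\mathcal P,x)\models\varphi$, or $A$ if there is none.

This function is anonymous, neutral and computable in polynomial time. If $G\text{-PUT}(\mathcal P)=\{a\}$, the test settles every $(\mathcal P,x)$ and accepts only for $x=a$. So $f(\mathcal P)=\{a\}$.

**(b) ⇒ (a).** Apply (b) to the lexicographic form of $F$. If $F$ has a single PUT winner, then its lexicographic form has the same single PUT winner. ∎

For Ranked Pairs, complete rankings do not help if the rule is to remain margin-based.

**Corollary 5.3.** *For $F=\mathsf{RP}_b$, statement (a) of Theorem 5.1 is equivalent to the existence of a margin-based polynomial-time neutral variant on profiles of complete ballots. The same holds for Theorem 5.2 and neutral extensions.*

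*Proof.* To obtain such a function from (c), repeat the step (c) ⇒ (b) for the lexicographic form of $\mathsf{RP}_b$, using margin structures in place of profiles.

Conversely, let $f$ be such a function, and let $\mathcal P$ have short ballots and margins $m$. By McGarvey (1953), a profile of complete ballots with margins $2m$ can be built in polynomial time. It has the same PUT winners. Apply $f$ to it. Since $f$ is margin-based and neutral, the result does not depend on the choices made in this construction and commutes with renaming. This gives (a). ∎

### 5.2 Limits on Stronger Lower Bounds

The next result explains why our lower bound rests on Gurevich's conjecture rather than on NP-hardness. Its first part is the canonical labeling approach of Section 1.1.

**Proposition 5.4.**

1. *$F$ has a neutral variant computable in quasipolynomial time. It has one computable in polynomial time if graphs have polynomial-time canonical forms, or if $\mathrm P=\mathrm{NP}$.*
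2. *Suppose that one polynomial-time algorithm with nonadaptive queries decides a language $L$ whenever its oracle is a neutral variant of $F$. Then $L\in\mathrm{BPP}$.*

*Proof.* **Part 1.** Graphs have canonical forms computable in quasipolynomial time (Babai 2019). By the standard encoding into graphs, so do profiles. Compute the canonical copy $\mathcal P^*$ of $\mathcal P$ and its lexicographic winner $a^*$. Return all $a$ with $(\mathcal P,a)\cong(\mathcal P^*,a^*)$, which is again tested by canonical forms. This is a neutral variant. If $\mathrm P=\mathrm{NP}$, then $F\text{-PUT}$ itself takes polynomial time.

**Part 2.** Let $p_{\mathcal P}(a)$ be the probability that $a$ is the lexicographic winner under a uniformly random order of $A$. For each $\lambda\in(0,1]$,
$$f_\lambda(\mathcal P)=\{a : |A|\,p_{\mathcal P}(a)\ge\lambda\}$$
is a neutral variant. Suppose the queried profiles contain $N\ge1$ alternatives in total. Put $M=100N$ and draw $\lambda$ uniformly from $\{1/M,2/M,\dots,1\}$.

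Each of the $N$ values $|A|\,p_{\mathcal P}(a)$ is within $1/(3M)$ of at most one possible $\lambda$. So with probability at least $0.99$, none is that close to the chosen $\lambda$. Polynomially many samples estimate all these values to within $1/(3M)$, with probability at least $0.99$. When both events occur, we answer every query exactly as $f_\lambda$ does, and the algorithm decides $L$ correctly. ∎

## 6 An Unconditional Separation from River

No conjecture is needed if we restrict attention to computations that never choose among tied options. Fixed-point logic (FP) extends first-order logic by inductive definitions, and FPC adds counting (see Otto 1997). FPC defines exactly the queries computed by polynomial-time uniform families of symmetric circuits with majority gates (Anderson and Dawar 2017). A formula $\varphi(x)$ *defines* a margin-based function if it holds on the margin structure exactly for the winners.

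Let $C^k$ be first-order logic with counting quantifiers and $k$ variables. We use three known facts.

- For each FPC formula there is a $k$ such that the formula does not distinguish $C^k$-equivalent structures with a marked element (Otto 1997).
- Two structures are $C^k$-equivalent exactly when Duplicator wins the *bijective $k$-pebble game* (Hella 1996). In each round Spoiler lifts a pair of pebbles, Duplicator names a bijection between the universes, and Spoiler places the pair on an element and its image. Duplicator wins if the pebbles always define a partial isomorphism.
- There is an isomorphism-invariant polynomial-time graph property $Q$ and, for each $k$, a pair of $C^k$-equivalent graphs $G_k\in Q$ and $H_k\notin Q$ with $O(k)$ vertices (Cai, Fürer and Immerman 1992).

**Theorem 6.1.** *River with PUT is definable in FP. For $2\le b\le\infty$, no neutral extension of $\mathsf{RP}_b$ is definable in FPC.*

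We prove the two statements in turn.

### 6.1 River Needs No Choices

Let $k_1>\dots>k_s$ be the distinct margins of the edges. Put $E_0=\emptyset$ and $R_0=A$, and define
$$E_i=E_{i-1}\cup\{\text{edges }(x,y) : m(x,y)=k_i,\ y\in R_{i-1}\},$$
$$R_i=\{y\in R_{i-1} : y\text{ reaches }x\text{ in }E_i\text{ for every }(x,y)\in E_i\}.$$

This is an order-free counterpart of the fused diagram of Döring, Malanowski and Neubert (2025). The certificate tree in the following proof is their idea.

**Lemma 6.2.** *The PUT winners of River are the members of $R_s$.*

*Proof.* Fix a tiebreaker. We claim that after all margins of at least $k_i$ have been considered, the locked edges lie in $E_i$ and the sources lie in $R_i$. Inductively, an edge locked at margin $k_i$ enters a previous source, so it belongs to $E_i$. If $y$ is still a source, every edge $(x,y)$ considered so far closed a cycle, so $y$ reaches $x$ in $E_i$. This proves the claim, and the winner lies in $R_s$.

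Now let $a\in R_s$. We first show that $a$ reaches every alternative in $E_s$. Call a strongly connected component *initial* if no edge enters it. Every initial component of $(A,E_i)$ meets $R_i$. Indeed, it contains an initial component of $(A,E_{i-1})$, and hence by induction some $y\in R_{i-1}$. All in-neighbors of $y$ in $E_i$ lie in its component, so $y\in R_i$.

For $y\in R_s\setminus\{a\}$, one of $(a,y)$ and $(y,a)$ is an edge, and this edge lies in $E_s$. In either case $a$ reaches $y$. So $a$ reaches all initial components, and hence everything.

Grow a spanning tree $T$ from $a$ by repeatedly adding an edge of $E_s$ of largest margin that leaves the current vertex set.

**Claim.** *Let $(x,y)$ be an edge of margin $k_j$. Suppose that $y=a$, or that the edge of $T$ into $y$ has margin less than $k_j$. Then $T$ contains a path from $y$ to $x$ whose margins are all at least $k_j$.*

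In both cases $y\in R_j$, so $(x,y)$ lies on a cycle $Z$ in $E_j$. Let $W$ be the set of vertices added before $y$. No edge of $E_j$ leaves $W$, so $Z$ avoids $W$. From the addition of $y$ until that of $x$, some edge of $Z$ leaves the current set. Each edge added in this period therefore lies in $E_j$, and it starts outside $W$. This proves the claim.

Choose a tiebreaker that puts the edges of $T$ first within each margin. By induction, River locks exactly these edges. Each of them can be locked because $T$ is a tree directed away from $a$. Any other edge $(x,y)$ either comes after the edge of $T$ into $y$, or closes a cycle with the path from the claim. So $a$ wins. ∎

The set of processed edges, the set $E_i$ and the set $A\setminus R_i$ only grow. Each step is first-order definable from the margin structure and reachability. So $R_s$ is definable in FP, which proves the first statement of Theorem 6.1.

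### 6.2 Ranked Pairs Needs Choices

**Lemma 6.3.** *Let $2\le b\le\infty$. For each $k$ there are two profiles of size $k^{O(1)}$ with marked alternatives $a$ and $a'$ whose marked margin structures are $C^k$-equivalent. Under $\mathsf{RP}_b$, each profile has exactly one PUT winner. In the first it is $a$, and in the second it is not $a'$.*

*Proof.* Let $T$ decide $Q$. With the notation of Theorem 5.2, take the elections of $G_{2k}^+$ and $H_{2k}^+$ for the selector $S_T$, and mark $w_{\mathbf 1}$ in both. Theorems 3.1 and 4.1 give the statements on size and winners.

Here $r=2$. Name each alternative by an owner and a label from a set depending only on $n$, $T$ and $b$. Chains and heads of plain gates belong to the owner of the gate. The head of a pool belongs to the owner of its additional member $q$, or to $*$ if it has none. Padding belongs to $*$.

Regard an element $u$ as the pair $(u,u)$, letting the label record the kind of owner. By construction, whether a name denotes an alternative, and the margin between two alternatives, depend only on the labels and on the equalities and relations among the entries of the owners.

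Duplicator wins the $2k$-pebble game on $G_{2k}^+$ and $H_{2k}^+$. She plays the $k$-pebble game on the elections by keeping two pebbles on the entries of each pebbled non-public owner.

When Spoiler lifts a pair, she lifts the two corresponding pairs. Her strategy gives a bijection $\alpha$ for the first. For each possible position $u$ of the first, it gives a bijection $\beta_u$ for the second. The map
$$(u,v)\mapsto(\alpha(u),\beta_u(v))$$
is a bijection on pairs. It preserves all equalities and relations among $u$, $v$ and the remaining pebbled elements.

Keeping labels and $*$ fixed, it induces a bijection of the alternatives that sends $w_{\mathbf 1}$ to $w_{\mathbf 1}$. Wherever Spoiler places the pair, all margins among pebbled alternatives are preserved. So Duplicator wins. ∎

A neutral extension must select $a$ and reject $a'$. No FPC formula does so for all $k$. This completes the proof of Theorem 6.1.

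## 7 Conclusion

With truncated ballots, making Ranked Pairs or STV anonymous and neutral is as hard as doing so for all efficient voting rules. Even the weakest form of this task is equivalent to finding a logic for promise-P. River's advantage is therefore not specific to PUT, and the bound of one incoming edge is exactly where it ends.

Our lower bound against arbitrary polynomial-time algorithms is conditional on Gurevich's conjecture. By Proposition 5.4, an unconditional one would separate P from NP and rule out polynomial-time graph canonization. The lower bound against FPC is unconditional.

Two converses remain open. We do not know whether an efficient neutral extension yields an efficient neutral variant, or whether a logic for P yields one for promise-P. If both hold, Gurevich's conjecture is equivalent to the statement that Ranked Pairs has no polynomial-time neutral variant.

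## References

Anderson, M.; and Dawar, A. 2017. On symmetric circuits and fixed-point logics. *Theory of Computing Systems* 60.

Babai, L. 2019. Canonical form for graphs in quasipolynomial time. In *STOC*.

Berker, R. E.; Casacuberta, S.; Robinson, I.; Ong, C.; Conitzer, V.; and Elkind, E. 2025. From independence of clones to composition consistency. arXiv:2502.16973.

Brill, M.; and Fischer, F. 2012. The price of neutrality for the ranked pairs method. In *AAAI*.

Cai, J.-Y.; Fürer, M.; and Immerman, N. 1992. An optimal lower bound on the number of variables for graph identification. *Combinatorica* 12.

Chandra, A.; and Harel, D. 1982. Structure and complexity of relational queries. *Journal of Computer and System Sciences* 25.

Conitzer, V.; Rognlie, M.; and Xia, L. 2009. Preference functions that score rankings and maximum likelihood estimation. In *IJCAI*.

Cook, S. A. 1985. A taxonomy of problems with fast parallel algorithms. *Information and Control* 64.

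Csar, T.; Lackner, M.; and Pichler, R. 2018. Computing the Schulze method for large-scale preference data sets. In *IJCAI*.

Csar, T.; Lackner, M.; Pichler, R.; and Sallinger, E. 2017. Winner determination in huge elections with MapReduce. In *AAAI*.

Dawar, A. 1995. Generalized quantifiers and logical reducibilities. *Journal of Logic and Computation* 5.

Döring, M.; Brill, M.; and Heitzig, J. 2025. The River method. arXiv:2504.14195.

Döring, M.; Malanowski, J.; and Neubert, S. 2025. Cost-free neutrality for the River method. arXiv:2512.14409.

Freeman, R.; Brill, M.; and Conitzer, V. 2015. General tiebreaking schemes for computational social choice. In *AAMAS*.

Grohe, M. 2008. The quest for a logic capturing PTIME. In *LICS*.

Gurevich, Y. 1988. Logic and the challenge of computer science. In *Current Trends in Theoretical Computer Science*. Computer Science Press.

Hella, L. 1996. Logical hierarchies in PTIME. *Information and Computation* 129.

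McGarvey, D. C. 1953. A theorem on the construction of voting paradoxes. *Econometrica* 21.

OpenAI. 2026. Choiceless polynomial time with counting does not capture polynomial time. Preprint, github.com/openai/math.

Otto, M. 1997. *Bounded Variable Logics and Counting*. Springer.

Tideman, T. N. 1987. Independence of clones as a criterion for voting rules. *Social Choice and Welfare* 4.

Xia, L. 2024. Computing most equitable voting rules. arXiv:2410.04179.

Zavist, T. M.; and Tideman, T. N. 1989. Complete independence of clones in the ranked pairs rule. *Social Choice and Welfare* 6.
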